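\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\TFNP}{\mathrm{TFNP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\TB}{\mathsf{TB}}
\newcommand{\LWE}{\mathsf{LWE}}
\newcommand{\Pad}{\mathsf{Pad}}
\newcommand{\Prove}{\mathsf{Prove}}
\newcommand{\Verify}{\mathsf{Verify}}
\newcommand{\enum}[1]{\Pi_{#1}}
\newcommand{\EnumP}{\mathrm{EnumP}}
\newcommand{\OutputP}{\mathrm{OutputP}}
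\newcommand{\IncP}{\mathrm{IncP}}
\newcommand{\DelayP}{\mathrm{DelayP}}

\title{On the Hierarchy of Incremental Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capelli and Strozecki proved that the enumeration classes $\IncP_a$ form a strict hierarchy if the Exponential Time Hypothesis holds. We replace this hypothesis by a necessary and sufficient one: some $\NP$ search problem has a constructible time bound which is optimal up to a constant power. If this fails, all of $\IncP$ collapses to $\IncP_{1+\epsilon}$ for every $\epsilon>0$. We deduce that the hierarchy is strict as soon as Learning with Errors is hard for polynomial time. We also show that, with one bit of advice, the hierarchy is strict if and only if $\Ptime\neq\NP$. Finally, no relativizing proof can remove this bit: relative to some oracle, $\DelayP=\IncP$ although a total search problem needs almost exponential time.
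\end{abstract}

\section{Introduction}

To solve an enumeration problem, one must list without repetition all the solutions of an instance. There may be exponentially many, so the efficiency of an algorithm is judged by the pace at which they appear. The two standard requirements go back to Johnson, Yannakakis and Papadimitriou~\cite{JYP}. \emph{Polynomial delay} bounds the wait for each new solution by a polynomial in the input size $n$. \emph{Incremental polynomial time} only asks for the first $m$ solutions in time $m^a\poly(n)$. For problems whose solutions can be checked in polynomial time, these requirements define the class $\DelayP$ and the classes $\IncP_a$, whose union is $\IncP$.

The structure of these classes was studied by Capelli and Strozecki~\cite{CS}. They show that $\DelayP=\IncP_1$, and that $\IncP$ differs from output polynomial time exactly when $\TFNP\neq\FP$. Their main separation is that $\IncP_a\subsetneq\IncP_b$ for all $a<b$, under the Exponential Time Hypothesis ($\ETH$)~\cite{IP} or its version for circuits. Some hypothesis is needed, since all the classes coincide if $\Ptime=\NP$. They ask for a weaker one, and doubt that $\Ptime\neq\NP$ can easily be made to work. Related work treats oracle hierarchies~\cite{CKPSV}, parameterized classes~\cite{Meier} and polynomial space~\cite{CS2}; see~\cite{Str} for a survey. To our knowledge, the hypothesis of the hierarchy theorem has not been weakened.

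Our aim is to find out what this theorem really depends on. The answer is a time bound which is \emph{tight} and \emph{easy to compute}; how fast it grows does not matter. The hypothesis $\Ptime\neq\NP$ provides a tight bound, through Levin's optimal algorithm, but gives no way to compute it. We do not prove the hierarchy for the uniform classes from $\Ptime\neq\NP$ alone. We come within one bit of advice of that statement, and we show that it is false relative to an oracle.

The classes are defined in Sec.~\ref{sec:def}. In Sec.~\ref{sec:tight}, we prove that the hierarchy is strict if and only if some $\NP$ search problem has a tight constructible time bound (Theorem~\ref{thm:main}). It follows that an equality between any two levels brings $\IncP$ down to almost linear incremental time. In Sec.~\ref{sec:deleg}, we obtain such a bound from delegation of computation. The hierarchy is thus strict under the Learning with Errors assumption, which only postulates hardness for polynomial time (Corollary~\ref{cor:lwe}). In Sec.~\ref{sec:advice}, we show that with one bit of advice the hierarchy theorem is equivalent to $\Ptime\neq\NP$ (Theorem~\ref{thm:advice}). Lastly, Sec.~\ref{sec:oracle} gives an oracle for which $\DelayP=\IncP$ and $\TFNP\neq\FP$ (Theorem~\ref{thm:oracle}).

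\section{Complexity Classes}\label{sec:def}

We follow the notation of~\cite{CS}. The alphabet is $\Sigma=\{0,1,\sharp\}$. For a binary predicate $A$, we let $A(x)=\{y : A(x,y)\}$, and $\enum{A}$ is the problem of listing $A(x)$ given $x$. Logarithms are in base $2$. The notation $O^*$ hides a factor polynomial in the input size, which may depend on the algorithm.

Algorithms run on the random access machines (RAM) of~\cite{CS}. We use the usual efficient simulation: a universal machine can run $T$ steps of a machine $M$ on $x$ in time $T\cdot\poly(|M|+|x|+\log T)$. To cope with long integers, it stores each value once in a trie, lets registers hold pointers, and multiplies in quasi-linear time.

\paragraph{The class EnumP.}
The problem $\enum{A}$ is in $\EnumP$ if $A$ is decidable in polynomial time and the elements of $A(x)$ have size polynomial in $|x|$. After recoding the solutions, we may assume when convenient that $A(x)\subseteq\{0,1\}^{p}$, where $p=p(|x|)\geq1$ is a polynomial.

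We also call such a predicate an \emph{$\NP$ search problem}. An algorithm \emph{solves} it if, on every $x$, it returns an element of $A(x)$ or correctly reports that there is none. The search problem is in $\TFNP$ if $A(x)$ is never empty.

\paragraph{The classes IncP and DelayP.}
An enumeration algorithm outputs each solution once and outputs nothing else.

\begin{definition}[Incremental time]
An enumeration algorithm has \emph{incremental time} $F(m)$ if, for all $x$ and all $m\geq1$, after $F(m)\poly(|x|)$ steps it has output $m$ solutions, or has output all solutions and stopped. For a real $a\geq1$, $\IncP_a$ is the class of problems of $\EnumP$ with an algorithm of incremental time $m^a$. We let $\IncP=\bigcup_a\IncP_a$.
\end{definition}

In~\cite{CS} the machine must stop right after its last output. This gives the same classes, as one can always hold back the latest solution found. The class $\DelayP$ contains the problems of $\EnumP$ for which the time until the next output, or until the machine stops, is always polynomial in $|x|$. Storing solutions in a queue shows that $\DelayP=\IncP_1$~\cite{CS}. If $\Ptime=\NP$, backtrack search gives $\DelayP=\EnumP$.

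\paragraph{Classes with advice.}
Let $(\alpha_n)$ be a sequence of binary words. We say that $\enum{A}$ has incremental time $F(m)$ \emph{with advice} $(\alpha_n)$ if there are a problem $\enum{B}\in\EnumP$ with $A(x)=B(\alpha_{|x|}\sharp x)$ for all $x$, and a machine which on input $\alpha_{|x|}\sharp x$ enumerates $A(x)$ in incremental time $F(m)$. Nothing is required of the machine when the advice is wrong. For $F(m)=m^a$ we get the class $\IncP_a/1$ if $|\alpha_n|=1$, and the class $\IncP_a/{\log}$ if $|\alpha_n|=O(\log n)$.

\section{Strict hierarchy and tight time bounds}\label{sec:tight}

We first state the hypothesis which replaces $\ETH$.

\begin{definition}[Tight budget]
A \emph{budget} is a polynomial time computable function $\tau:\Sigma^*\to\N$ with $\tau(x)\leq\poly(|x|)$. It is \emph{tight} for an $\NP$ search problem $R$ if $R$ can be solved in time $O^*(2^{\tau(x)})$ but, for some $\epsilon>0$, not in time $O^*(2^{\epsilon\tau(x)})$. We denote by $\TB$ the statement that some $\NP$ search problem has a tight budget.
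\end{definition}

By self-reducibility, $\ETH$ says that the number $v$ of variables is a tight budget for $3$-$\SAT$, and its circuit version says the same for circuit satisfiability. Both therefore imply $\TB$. But $\TB$ also holds if the complexity of $3$-$\SAT$ is $2^{\Theta(\sqrt v)}$, $v^{\Theta(\log v)}$ or $v^{\Theta(\log\log v)}$.

To derive the hierarchy from $\TB$, we use the padding of~\cite{CS} with a free number of dummy solutions. For an $\NP$ search problem $R$ with $R(x)\subseteq\{0,1\}^p$, let
\[
\Pad_R(x,k)=\{0u : u\in\{0,1\}^k\}\ \cup\ \{1yv : y\in R(x),\ v\in\{0,1\}^p\}.
\]
This set has $2^k$ elements if $R(x)$ is empty. Otherwise it is larger, and any $2^k+1$ of its elements reveal an element of $R(x)$.

\begin{lemma}\label{lem:pad}
Given a procedure which solves $R$ on $x$ in $t$ steps, we can enumerate $\Pad_R(x,k)$ so that the time needed to output $m$ solutions or to finish is at most $m\cdot\poly(|x|+k)$ for $m\leq2^k$, and at most $(m+t)\poly(|x|+k)$ for $m>2^k$.
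\end{lemma}
\begin{proof}
Output the $2^k$ dummy solutions, then run the procedure. Stop if $R(x)$ is empty. Otherwise output the $2^p$ copies of the solution $y$ it returns. Then test every $y'\neq y$ in $\{0,1\}^p$, and output the copies of those in $R(x)$. The tests take $2^p\poly(|x|)$ steps in total, and they begin only after more than $2^p$ outputs.
\end{proof}

\begin{proposition}\label{prop:suff}
If $\TB$ holds, then $\IncP_a\subsetneq\IncP_b$ for all reals $1\leq a<b$.
\end{proposition}
\begin{proof}
Let $\tau$ be tight for $R$. Let $\theta$ be the infimum of the $\alpha>0$ such that $R$ can be solved in time $O^*(2^{\alpha\tau})$, so that $0<\theta\leq1$. Choose a rational $\rho$ with $\theta/b<\rho<\theta/a$. Let $k=\lceil\rho\tau(x)\rceil$ and $A(x)=\Pad_R(x,k)$. Then $\enum{A}\in\EnumP$.

Since $\rho b>\theta$, we can solve $R$ in time $O^*(2^{kb})$, and Lemma~\ref{lem:pad} gives $\enum{A}\in\IncP_b$. If $\enum{A}$ were in $\IncP_a$, we could run its algorithm until it stops or outputs $2^k+1$ solutions. This would solve $R$ in time $O^*(2^{\rho a\tau})$, which is impossible since $\rho a<\theta$.
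\end{proof}

The converse needs more work. If $\TB$ fails, any $\NP$ search problem that we can solve within a budget can be solved much faster. We would like to apply this to backtrack search, which asks for a solution with a given prefix. However, an incremental algorithm gives no budget for this question, since it may spend a long time listing solutions with other prefixes.

We therefore allow a second kind of answer: two solutions with the same hash value. An incremental algorithm must soon either finish or produce such a pair, so the relaxed question does have a budget. It remains to make sure that the pairs do not keep coming from the same few solutions. For this we need a perfect hash family of almost linear size, which we take from the expanders of Guruswami, Umans and Vadhan.

\begin{lemma}\label{lem:hash}
Fix an integer $r\geq1$. For all $p,j\geq1$, there are a power of two $q\leq4pr\,2^{j(1+1/r)}$ and functions $H_s:\{0,1\}^p\to\F_q^r$, for $s\in\F_q$, such that every set of at most $2^j$ words is mapped injectively by some $H_s$. Both $q$ and $H_s(y)$ can be computed in time $\poly(p+j)$.
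\end{lemma}
\begin{proof}
Let $t=2^{\lceil j/r\rceil}$ and let $q$ be the least power of two larger than $prt2^j$. We can construct $\F_q$ and an irreducible polynomial $E$ of degree $p$ over $\F_q$ deterministically in time $\poly(p+\log q)$~\cite{Shoup}. View $y\in\{0,1\}^p$ as a polynomial of degree less than $p$ over $\F_q$. Let $y_i=y^{t^i}\bmod E$ and $H_s(y)=(y_0(s),\dots,y_{r-1}(s))$.

Theorem~3.3 of~\cite{GUV} states that every set $U$ of at most $t^r$ polynomials of degree less than $p$ satisfies
\[
\sum_{s\in\F_q}|H_s(U)|\ \geq\ \bigl(q-(p-1)(t-1)r\bigr)\,|U|.
\]
If $|U|\leq2^j\leq t^r$, the right-hand side exceeds $q(|U|-1)$. Hence $|H_s(U)|=|U|$ for some $s$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\TB$ fails, then $\IncP=\IncP_a$ for every $a>1$.
\end{proposition}
\begin{proof}
Let $\enum{A}\in\IncP$ have an algorithm $M$ of incremental time $m^b$, with $b$ an integer and $A(x)\subseteq\{0,1\}^p$. Fix an integer $r$ with $1+2/r\leq a$.

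\emph{A search problem.} The instances of $Q$ are the tuples $(x,j,s,u)$ where $1\leq j\leq p$, the element $s$ indexes a function of Lemma~\ref{lem:hash} for $p$ and $j$, and $u$ is a binary word of length at most $p$. Malformed words have no solution. The solutions of $(x,j,s,u)$ are:
\begin{itemize}
\item the words $y\in A(x)$ with prefix $u$;
\item the \emph{collisions}, that is, the pairs $y\neq y'$ in $A(x)$ with $H_s(y)=H_s(y')$.
\end{itemize}
This is an $\NP$ search problem. To solve it, run $M$ on $x$ until it stops or outputs $q^r+1$ solutions, and sort the outputs by hash value. If there are $q^r+1$ of them, we find a collision. Otherwise we know all of $A(x)$, and we can answer by inspection. Since $q^r\leq(4pr)^r2^{(r+1)j}$, this takes time $O^*(2^{b(r+1)j})$.

The budget $b(r+1)j$ is not tight, as $\TB$ fails. So some algorithm $S$ solves $Q$ in time $2^{j/r}\poly(|x|)$.

\emph{One round.} Round $j$ maintains a set $U\subseteq A(x)$, initially empty, and a stack which initially holds the empty word. It also maintains an index $s$, initially the first element of $\F_q$. While the stack is nonempty and $|U|\leq2^j$, it calls $S$ on $(x,j,s,u)$, where $u$ is the top of the stack.
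\begin{itemize}
\item If $S$ returns a collision, add both words to $U$ and move to the next $s$.
\item If $S$ returns a word $y$, add it to $U$ and pop $u$. If $|u|<p$, push $u0$ and $u1$.
\item If $S$ reports that there is no solution, pop $u$.
\end{itemize}

After $q$ collisions, no $H_s$ is injective on $U$. Then $|U|>2^j$ by Lemma~\ref{lem:hash} and the round ends, so we never run out of indices. Every call which does not return a collision pops a word. Each word is pushed at most once, and each nonempty word pushed extends by one letter a proper prefix of an element of $U$. As $|U|\leq2^j+2$, the round makes at most $q+1+2p(2^j+2)$ calls. With $U$ stored in a trie, it takes time $2^{j(1+2/r)}\poly(|x|)$.

If the stack becomes empty, then $U=A(x)$. Indeed, let $y\in A(x)$. On a prefix of $y$, the algorithm $S$ cannot report that there is no solution. By induction every prefix of $y$ is put on the stack, including $y$ itself. When $y$ is popped, $S$ has returned $y$.

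\emph{The enumeration.} Run the rounds $j=1,2,\dots$ and output each solution the first time it is seen, using one more trie. Stop when a round empties its stack, which happens at the latest for $j=p$. By the end of round $\max(1,\lceil\log m\rceil)$, we have output $m$ solutions or finished. The time spent up to then is $m^{1+2/r}\poly(|x|)$.
\end{proof}

\begin{theorem}\label{thm:main}
The following statements are equivalent:
\begin{enumerate}
\item $\TB$ holds;
\item $\IncP_a\subsetneq\IncP_b$ for all reals $1\leq a<b$;
\item $\IncP_a\neq\IncP$ for some real $a>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by Proposition~\ref{prop:suff}. The second clearly implies the third, and the third implies the first by Proposition~\ref{prop:nec}.
\end{proof}

Observe that equalities propagate downwards as well as upwards. For instance, $\IncP_{100}=\IncP_{101}$ implies $\IncP_{1.01}=\IncP$. Only the bottom level is not fully characterized: $\TB$ implies $\DelayP\neq\IncP$, but we do not know the converse.

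\begin{openproblem}
Does $\IncP_2=\IncP$ imply $\DelayP=\IncP$?
\end{openproblem}

\section{From delegation of computation to a strict hierarchy}\label{sec:deleg}

In this section, we derive $\TB$ from a hypothesis which only concerns polynomial time. A problem with a tight budget is a worst-case version of a proof of work~\cite{DN}. The idea of building proofs of work from long computations appears in~\cite{BGJPVW,BRSV}. We use short certificates for such computations, which may exist for false claims but are then hard to find.

\begin{definition}[Delegation scheme]\label{def:deleg}
A \emph{delegation scheme} for a Turing machine $D$ consists of a polynomial $\ell$ and two deterministic algorithms $\Prove$ and $\Verify$. Both receive a parameter $1^\lambda$, a bound $T\leq2^\lambda$ in binary, a string $\sigma\in\{0,1\}^{\ell(\lambda)}$ and an input $x$ with $|x|\leq T$.
\begin{itemize}
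\item \emph{Efficiency.} $\Prove$ returns in time $\poly(\lambda+T)$ a word $\pi$ of length at most $\ell(\lambda)$. $\Verify$ also receives such a word, and runs in time $\poly(\lambda+|x|)$.
\item \emph{Completeness.} If $D$ accepts $x$ within $T$ steps, then $\Verify$ accepts the word returned by $\Prove$ with probability $1$ over a uniform $\sigma$, that is, for every $\sigma$.
\item \emph{Soundness.} Let $n(\lambda)\leq T(\lambda)$ be polynomially bounded. A polynomial time algorithm given $1^\lambda$ and a uniform $\sigma$ has negligible probability of finding $(x,\pi)$, with $|x|=n(\lambda)$, such that $\Verify$ accepts although $D$ does not accept $x$ within $T(\lambda)$ steps.
\end{itemize}
\end{definition}

Our search problem asks for a certified statement about what a given machine does on the instance itself. An algorithm which solves it too fast can be given its own code, and must then certify a false statement. Self-reference of this kind is used in cryptography in~\cite{CGH}.

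\begin{theorem}\label{thm:deleg}
If every Turing machine has a delegation scheme, then $\TB$ holds.
\end{theorem}
\begin{proof}
Consider the words $w=(1^\lambda,1^d,\sigma,e)$, where $\sigma$ is a binary word and $e$ is the code of a RAM. On input $w\beta$, with $\beta\in\{0,1\}$, the Turing machine $D$ simulates $2^d$ steps of $e$ on $w$. It rejects if $e$ stops and returns a word whose first letter is $\beta$, and accepts otherwise. Thus $D$ accepts at least one of $w0$ and $w1$. For a suitable integer constant $\kappa\geq2$, it stops within $T=(2^d+|w|)^\kappa$ steps.

Take a delegation scheme for $D$. Let $R(w)$ be empty if $w$ is malformed, if $|\sigma|\neq\ell(\lambda)$ or if $T>2^\lambda$. Otherwise let
\[
R(w)=\{\beta\pi:\ \beta\in\{0,1\},\ |\pi|\leq\ell(\lambda),\ \Verify(1^\lambda,T,\sigma,w\beta,\pi)\text{ accepts}\}.
\]
This is an $\NP$ search problem. To solve it, run $D$ to find a $\beta$ such that $w\beta$ is accepted, then run $\Prove$. By completeness, this succeeds for every $\sigma$. It takes time $\poly(\lambda+T)$, which is $O^*(2^{\kappa'd})$ for some integer constant $\kappa'\geq1$.

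Suppose that the budget $\kappa'd$ is not tight. Then some machine, with code $e$, solves $R$ in at most $2^{d/2}|w|^c$ steps, for a constant $c$. Given $\lambda$ and $\sigma\in\{0,1\}^{\ell(\lambda)}$, form $w$ with this code $e$ and with $d=\lceil K\log\lambda\rceil$. For large $\lambda$ we have $|w|=O(\lambda+\ell(\lambda))$. We can thus fix the integer $K$ so that $|w|^c\leq2^{d/2}$ for all large $\lambda$. Both $|w|$ and $T$ are then polynomially bounded functions of $\lambda$, and $T\leq2^\lambda$ for large $\lambda$.

On input $w$, the machine $e$ returns some $\beta\pi\in R(w)$ within $2^d$ steps. Hence $D$ rejects $w\beta$, while $\Verify$ accepts $(w\beta,\pi)$. We have found this pair in time $\poly(\lambda)$, for every $\sigma$ and all large $\lambda$. This contradicts soundness.
\end{proof}

Definition~\ref{def:deleg} describes a publicly verifiable, adaptively sound, succinct non-interactive argument for deterministic computation with a common random string. Choudhuri, Jain and Jin~\cite{CJJ} construct such a scheme for every Turing machine, assuming that the Learning with Errors problem ($\LWE$)~\cite{Regev} is hard for polynomial time adversaries. Their random string and proofs have length $\poly(\lambda,\log T)$, which is at most a fixed polynomial in $\lambda$ when $T\leq2^\lambda$. With Theorem~\ref{thm:main}, we obtain the following.

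\begin{corollary}\label{cor:lwe}
Under the polynomial hardness of $\LWE$, we have $\IncP_a\subsetneq\IncP_b$ for all $1\leq a<b$. In particular $\DelayP\neq\IncP$.
\end{corollary}

Note that the proof uses very little soundness. It is enough that no deterministic polynomial time algorithm certifies a false statement for \emph{every} string $\sigma$.

\section{Strict hierarchy with one bit of advice}\label{sec:advice}

We now assume only $\Ptime\neq\NP$. Levin's algorithm~\cite{Levin} is optimal for finding satisfying assignments, so its running time is a tight bound. We do not know how to compute this bound in polynomial time. Instead, we encode a guess for it in the length of the input, and the advice says whether the guess is right.

Barak~\cite{Barak} and Fortnow and Santhanam~\cite{FS} combined an optimal algorithm with advice in this way to get hierarchies for probabilistic time. The closest result is due to Grigoriev, Hirsch and Pervyshev~\cite{GHP}. From $\Ptime\neq\NP$, they obtain a hierarchy with one bit of advice between polynomial deterministic time bounds inside nondeterministic linear time. Here the lower bound must survive an arbitrary polynomial factor in the input size.

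We pad assignments so that $\SAT(\phi)\subseteq\{0,1\}^{|\phi|}$. For $s=1,2,\dots$, Levin's algorithm runs each of the first $s$ machines on $\phi$ for $2^s$ steps. It stops when one of them returns a satisfying assignment. Let $d_n\geq0$ be the least integer such that it stops within $2^{d_n}$ steps on all satisfiable formulas of length $n$.

Since exhaustive search is one of the machines, $2^{d_n}\leq2^n\poly(n)$. In particular $d_n\leq c_0n$ for a constant $c_0$ and all $n\geq1$. More generally, if some machine finds a satisfying assignment of every satisfiable formula of length $n$ within $t(n)$ steps, then
\begin{equation}\label{eq:levin}
2^{d_n}\leq t(n)\poly(n).
\end{equation}
This follows from efficient simulation when $t(n)\leq2^n$, and from the previous bound otherwise.

\begin{lemma}\label{lem:advice}
Let $F$ be nondecreasing with $F(m)\geq m$, and let $k_n\geq0$ be the least integer with $F(2^{k_n})\geq2^{d_n}$. There is a problem $\enum{A}$ which has incremental time $F(m)$ with one bit of advice, and such that $\enum{A}\in\IncP_a/{\log}$ implies $2^{d_n}\leq2^{ak_n}\poly(n)$.
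\end{lemma}
\begin{proof}
Note that $k_n\leq d_n\leq c_0n$. Let $\langle n,d,k\rangle$ be the code of a triple given by Cantor's pairing function. It is injective, easy to invert, and lies between $n+d+k$ and $\poly(n+d+k)$.

If $|x|=\langle n,d_n,k_n\rangle$ for some $n\geq1$, let $\phi$ consist of the first $n$ letters of $x$ and let $A(x)=\Pad_{\SAT}(\phi,k_n)$. Otherwise let $A(x)$ be empty. The advice bit tells the two cases apart. In the first case we read $n$, $d_n$ and $k_n$ from $|x|$, so solutions can be checked in polynomial time. Running Levin's algorithm for $2^{d_n}\leq F(2^{k_n})$ steps solves the search problem on $\phi$. Lemma~\ref{lem:pad} then gives incremental time $F(m)$.

Now let $M$ show that $\enum{A}\in\IncP_a/{\log}$, and let $\phi$ be satisfiable of length $n$. There are $\poly(n)$ ways to choose $k\leq d\leq c_0n$ and an advice word for the length $\langle n,d,k\rangle$. For $s=1,2,\dots$ and for each choice, run $M$ for $2^s$ steps, with this advice, on $\phi$ padded to this length. Check the outputs, and stop as soon as one contains a satisfying assignment of $\phi$. With the right choice, this happens within the first $2^{k_n}+1$ outputs. The whole search therefore takes time $2^{ak_n}\poly(n)$, and we conclude by~\eqref{eq:levin}.
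\end{proof}

\begin{theorem}\label{thm:advice}
Let $1\leq a<b$.
\begin{enumerate}
\item We have $\IncP_a/1\subsetneq\IncP_b/1$ if and only if $\Ptime\neq\NP$. In that case, we even have $\IncP_b/1\not\subseteq\IncP_a/{\log}$.
\item Assume that, for some $\epsilon>0$, $\SAT$ cannot be decided in time $O^*(2^{n^\epsilon})$ on formulas of length $n$. Let $\gamma\geq1$ be nondecreasing with $\gamma(m)=(\log m)^{\omega(1)}$. Then some problem outside $\IncP_a/{\log}$ has incremental time $m^a\gamma(m)$ with one bit of advice.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\Ptime=\NP$, then $\EnumP=\IncP_1$, and hence $\IncP_b/1=\IncP_1/1$.

For the other claims, apply Lemma~\ref{lem:advice} to $F(m)=m^a\gamma(m)$, taking $\gamma(m)=m^{b-a}$ for the first item. Suppose that the resulting problem is in $\IncP_a/{\log}$. Then $d_n\leq ak_n+O(\log n)$. When $k_n\geq1$, its minimality also gives
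\[
2^{a(k_n-1)}\,\gamma(2^{k_n-1})<2^{d_n}\leq2^{ak_n}\poly(n),
\]
so that $\gamma(2^{k_n-1})\leq\poly(n)$.

In the first item, it follows that $k_n$ and $d_n$ are $O(\log n)$. Levin's algorithm with a polynomial clock then decides $\SAT$, so $\Ptime=\NP$. In the second item, it follows that $k_n$ and $d_n$ are at most $n^{o(1)}$. The same algorithm then decides $\SAT$ in time $O^*(2^{n^\epsilon})$ for every $\epsilon>0$.
\end{proof}

The hypothesis of the second item follows from $\ETH$. The factor $\gamma$ cannot be made polylogarithmic: there are at most $2^{\poly(n)}$ solutions, so such a factor is absorbed by the polynomial in $n$.

\section{Collapse relative to an oracle}\label{sec:oracle}

We finally show that a relativizing proof cannot do without the advice. An oracle RAM writes its queries one letter per step, on a tape which is erased after each answer. The oracle is available both to check solutions and to enumerate them.

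Our oracle carries out a long computation in exchange for a much shorter query. The gain grows without bound, but so irregularly that short queries do not reveal what long queries will gain. An algorithm must therefore remain correct when the future gain is modest, and the true oracle can then speed it up. The effect is reminiscent of Blum's speed-up theorem~\cite{Blum}. We build the oracle by finite extensions, as in~\cite{BGS,BI}, and we get hardness from incompressible words, as in~\cite{Hartmanis}.

Let $\ell_1=2$ and $\ell_{i+1}=2^{\ell_i}$. Let $Z$ contain, for each $i$, one binary word of length $\ell_i$ whose Kolmogorov complexity is at least $\ell_i$. A \emph{program} is the code of a deterministic oracle Turing machine over a fixed alphabet, with a read-only input tape, a work tape and a query tape. The \emph{cost} of a run is the maximum of its number of queries and the space it uses on the last two tapes. Time is not counted.

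\begin{lemma}\label{lem:kolm}
There is a constant $C$ such that, if a program $P$ with input $w$ and oracle $Z$ asks a word of $Z$ of length $\ell$ among its first $t$ queries, then $\ell\leq C(|P|+|w|+\log t)$.
\end{lemma}
\begin{proof}
Let $z$ be the first query which is in $Z$ and has length at least $\ell$. All earlier answers are determined by the words of $Z$ shorter than $\ell$, whose total length is $O(\log\ell)$. We can recover $z$ from these words, from $P$ and $w$, and from the rank of the query. Hence $\ell\leq|z|=O(|P|+|w|+\log t+\log\ell)$, and the claim follows.
\end{proof}

A \emph{speed} is an increasing function $f:\N\to\N$ with $j\leq f(j)\leq j^2$. Its \emph{increments} are the $\delta_j=f(j+1)-f(j)$. We write $f_{|j}$ for the word $1^{\delta_0}0\cdots1^{\delta_{j-1}}0$, whose length is at most $2f(j)$. For $Y\subseteq Z$, we define the oracle
\[
\mathcal{O}(Y,f)=\{0^{2^j}\sharp P:\ \text{the program $P$ with oracle $Y$ accepts $f_{|j}$ at cost at most }2^{f(j)}\}.
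\]
We call $j$ the \emph{scale} of the query.

Consider a run of at most $2^J$ steps of a fixed RAM with oracle $\mathcal{O}(Y,f)$, on an input of length $O(2^J)$. Its queries have scale at most $J$. A program with oracle $Y$ can therefore reproduce the run, given the input and $f_{|J}$. It answers each query by simulating the program in it, and aborts if that program exceeds its cost or loops. Loops are detected by counting steps, in space $O(2^{f(J)})$. We call this the \emph{unfolding} of the run. It asks at most $2^{f(J)+J}$ queries and has cost $2^{f(J)+O(J)}$.

Let $R$ be the following search problem. On an input of length $n$, the only solution is the word of $Z$ of length $n$ if $n$ is some $\ell_i$, and $0^n$ otherwise. Since $f(j)\geq j$, membership in $Z$ can be tested by a query of polynomial length. Thus $R$ is in $\TFNP$ relative to $\mathcal{O}(Z,f)$.

\begin{lemma}\label{lem:lower}
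If a machine with oracle $\mathcal{O}(Z,f)$ solves $R$ within $2^{J(n)}\geq n$ steps on inputs of length $n$, then $n\leq4Cf(J(n))+O(\log n)$ whenever $n$ is some $\ell_i$.
\end{lemma}
\begin{proof}
Let $J=J(n)$. Given $n$ in binary and $f_{|J}$, a fixed program can unfold the run on $0^n$ and then query its result. Its input has length at most $2f(J)+O(\log n)$, and it asks at most $2^{2f(J)}+1$ queries. Apply Lemma~\ref{lem:kolm}.
\end{proof}

\begin{theorem}\label{thm:oracle}
Let $h\geq1$ be nondecreasing and unbounded. There is an oracle relative to which $\DelayP=\IncP$, while some problem of $\TFNP$ with solutions of $n$ bits cannot be solved in time $O^*(2^{n/h(n)})$. In particular, $\TFNP\neq\FP$ and $\Ptime\neq\NP$ relative to this oracle.
\end{theorem}
\begin{proof}
Let $g(j)=\lfloor\min(\sqrt{h(j)},\log(j+2))\rfloor$. Any increments with $1\leq\delta_j\leq g(j)$ define a speed $f$. For such a speed and $J(n)=n/h(n)+O(\log n)$, we have $f(J(n))\leq J(n)g(n)=o(n)$ for large $n$. By Lemma~\ref{lem:lower}, $R$ cannot be solved in time $O^*(2^{n/h(n)})$ relative to $\mathcal{O}(Z,f)$. It remains to choose the increments so that the hierarchy collapses.

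\emph{Construction of the speed.} Number from $1$ the triples $(V,M,c)$, where $V$ and $M$ are oracle RAMs and $c\geq1$ is an integer. Given an oracle and a word $x$ of length $n$, the \emph{solutions} of $x$ are the $y$ with $|y|\leq(n+2)^c$ such that $V$ accepts $(x,y)$ within $(n+2)^c$ steps. The triple is \emph{valid} for this oracle if $M$ enumerates the solutions of every $x$, and for each $m\geq1$ outputs $m$ of them or finishes within $m^c(n+2)^c$ steps. Every problem of the relativized class $\IncP$ is given by a valid triple. If a triple is not valid, this is witnessed by finitely many oracle answers.

We build finite sequences of increments $\sigma_1,\sigma_2,\dots$ with $g(|\sigma_e|)\geq e$, starting with $\sigma_1$ empty. Let $\mathcal{F}_e$ be the nonempty set of speeds whose increments begin with $\sigma_e$ and satisfy $e\leq\delta_j\leq g(j)$ for all $j\geq|\sigma_e|$.

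At stage $e$, choose if possible some $f\in\mathcal{F}_e$ such that triple $e$ is not valid for $\mathcal{O}(Z,f)$. Otherwise choose any $f\in\mathcal{F}_e$. Let $\sigma_{e+1}$ be a prefix of its increments which is longer than $\sigma_e$ and satisfies $g(|\sigma_{e+1}|)\geq e+1$. In the first case, take it long enough to fix the oracle answers which witness the failure.

The sets $\mathcal{F}_e$ are nested, and the sequences $\sigma_e$ define a speed $f$ which belongs to all of them. Our oracle is $\mathcal{O}=\mathcal{O}(Z,f)$. The construction ensures two properties:
\begin{enumerate}
\item[(i)] the increments of $f$ tend to infinity;
\item[(ii)] if triple $e$ is valid for $\mathcal{O}$, then it is valid for $\mathcal{O}(Z,f')$ for every $f'\in\mathcal{F}_e$.
\end{enumerate}
We fix a triple $(V,M,c)$, with number $e$, which is valid for $\mathcal{O}$. We show how to enumerate its solutions in incremental time $m$.

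\emph{A slower oracle.} Let $x$ have length $n$. Let $J\geq|\sigma_e|$ be an integer, chosen below, such that $L=2^J\geq(n+2)^c$. For $Y\subseteq Z$, let $A_Y$ be the set of solutions of $x$ for the oracle $\mathcal{O}(Y,f)$. We have to enumerate $A_Z$.

Let $f'$ agree with $f$ up to $J$, and let all its later increments be $e$. Then $f'\in\mathcal{F}_e$, and $f'(j)\leq f(J)+ej$ for all $j$. The queries of $V$ have scale at most $J$, so their answers do not change when $f'$ replaces $f$. By (ii), the machine $M$ with oracle $\mathcal{O}(Z,f')$ enumerates $A_Z$ within its time bound.

\emph{Three subroutines.} Call $y$ a \emph{disagreement} for $Y$ if it lies in exactly one of $A_Y$ and $A_Z$. In that case, the unfolding of $V$ on $(x,y)$ with oracle $Z$ must ask a word of $Z\setminus Y$. By Lemma~\ref{lem:kolm}, this word has length $O(L)$, since $f(J)\leq J^2=O(L)$. We only use sets $Y$ made of such words, so $Y$ has total length $O(L)$. We need to compute:
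\begin{enumerate}
\item[(a)] the first element of $A_Y$, or the next one after a given word, in lexicographic order, if there is one;
\item[(b)] given a disagreement $y$, the first word of $Z\setminus Y$ asked in the unfolding of $V$ on $(x,y)$ with oracle $Z$;
\item[(c)] given $m=|A_Y|$, the first output of $M$ with oracle $\mathcal{O}(Z,f')$ which is not in $A_Y$, if there is one.
\end{enumerate}
The arguments and the results have length $O(L)$. Each bit of a result is decided by a program with oracle $Z$, which contains $x$, $J$, $Y$ and the argument, and reads $f_{|J}$ from its input. This program can be written in time $\poly(L)$.

For (a), the program tries all candidates in the same space, unfolding $V$ with the known set $Y$. For (b), it performs one unfolding. Both have cost $2^{f(J)}L^{O(1)}$. For (c), it only needs the first $m+1$ outputs of $M$. It thus unfolds at most $T=(m+1)^cL$ steps, at cost $2^{f'(\lceil\log T\rceil)}T^{O(1)}\leq2^{f(J)}T^{O(1)}$, and tests each output as in (a).

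Put $m=0$ for (a) and (b). All three costs are then at most $2^{f(J)}((m+1)L)^K$, where the constant $K$ depends only on $e$. By (i), there is a constant $J_0\geq|\sigma_e|$ such that $\delta_j\geq K$ for all $j\geq J_0$. We choose $J=\max(J_0,\lceil c\log(n+2)\rceil)$, so that $L=\poly(n)$. At the scale $j=J+\lceil\log((m+1)L)\rceil$, we have
\[
2^{f(j)}\geq2^{f(J)}\bigl((m+1)L\bigr)^K\qquad\text{and}\qquad 2^j\leq2(m+1)L^2.
\]
A query to $\mathcal{O}$ at this scale therefore returns the answer of the program. Hence (a) and (b) take time $\poly(n)$, and (c) takes time $(m+1)\poly(n)$.

\emph{The enumeration.} We proceed in phases, starting with $Y=\emptyset$. A phase lists $A_Y$ using (a), and checks each element with $V$ and the oracle $\mathcal{O}$. An accepted element is output, unless it has been output before. A rejected element is a disagreement.

If all elements of $A_Y$ are accepted, we know their number and we call (c). If it returns nothing, then $A_Z=A_Y$ and we stop. Otherwise it returns a disagreement. As soon as a disagreement is found, in either way, we add to $Y$ the word given by (b) and start a new phase.

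There are $O(L)$ phases, since $Y$ grows each time. Consider a moment at which $N$ solutions have been output. Each phase so far has listed at most $N+1$ words, and has called (c) at most once, with $m\leq N$. The time spent is thus at most $(N+1)\poly(n)$. So $\IncP=\IncP_1$ relative to $\mathcal{O}$, and passing the outputs through a queue gives polynomial delay.
\end{proof}

The lower bound in this theorem cannot be raised to $2^{\Omega(n)}$. The length of the solutions would then be a tight budget, and Proposition~\ref{prop:suff} holds relative to every oracle. On the other hand, a regular speed shows that $\TB$ is strictly weaker than the hypothesis of~\cite{CS}, relative to an oracle.

\begin{proposition}
There is an oracle relative to which $\IncP_a\subsetneq\IncP_b$ for all $1\leq a<b$, although satisfiability of oracle circuits with $v$ inputs is decidable in time $O^*(2^{\sqrt v})$.
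\end{proposition}
\begin{proof}
Take $\mathcal{O}(Z,f)$ with $f(j)=j^2$. A circuit of size $s$ is evaluated within $2^J$ steps, for some $J=O(\log s)$. A program which unfolds this evaluation on all assignments has cost $2^{v+J^2+O(J)}$. One query at scale $\lceil\sqrt v\rceil+J+O(1)$ thus decides satisfiability. In the same way, $R$ is solved bit by bit in time $O^*(2^{\sqrt n})$. By Lemma~\ref{lem:lower}, it cannot be solved in time $O^*(2^{\epsilon\sqrt n})$ when $4C\epsilon^2<1$. The budget $\lceil\sqrt n\rceil$ is therefore tight, and Proposition~\ref{prop:suff} applies.
\end{proof}

Theorem~\ref{thm:oracle} is no obstacle to the method of Sec.~\ref{sec:deleg}, since the delegation schemes used there apply to computations without an oracle. It would be interesting to know how far this method goes.

\begin{openproblem}
Prove $\TB$ from the existence of one-way functions, from $\TFNP\neq\FP$, or from $\Ptime\neq\NP$.
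\end{openproblem}

\end{document}
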